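# Disorder-promoted phase locking of laser networks at arbitrary delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delayed optical coupling locks semiconductor lasers together, but it also undamps their relaxation oscillations. Simulations have shown that parameter disorder can widen the stable ranges of coupling and delay by 23% and 89%, at the price of phase mismatches. Here it is proved that disorder can make the stable range of delays infinite while the lasers stay exactly in phase. For weakly damped lasers on networks without self-coupling, small random mismatches in gain or pump double the coupling that is tolerated at all delays, and the factor of two is optimal. For arbitrary damping, random path lengths stabilize high-degree networks up to the stability boundary of a single injection-locked laser, and no choice of delays goes further. For realistic laser constants, this raises the delay-independent threshold by at least 130%.

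*Introduction*—A laser array delivers a coherent beam only while its phase-locked state is stable. In semiconductor lasers, delayed feedback [1] destabilizes steady emission even at weak coupling [2]. Identical, globally coupled lasers have two competing Hopf bifurcations, one induced by the delay and one independent of it [3].

Heterogeneity can counteract such instabilities in delay-coupled oscillators [4] and in laser arrays with misaligned cavities [5]. The closest work is that of Barioni, Montanari, and Motter [6]. They showed numerically that random detunings, couplings, or linewidth factors stabilize a prescribed mode in arrays of up to 1024 lasers. On a ten-laser ring, the best of 100 realizations widened the coupling range by 23% and the delay range by 89%. Related work has optimized the network of identical delay-coupled lasers [7], linked disorder-promoted stability to nonconvexity in undelayed systems [8], and tuned the coupling against a given frequency disorder [9,10]. To my knowledge, none of these studies proves that laser disorder works uniformly in the delay, or determines how much it can achieve.

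This Letter does both, using disorder in the gain, the pump, or the path lengths. It draws on two older ideas: a collective oscillation can be quenched by a spread of frequencies [11] or by a spread of delays [12,13]. Here the oscillation to be quenched is the relaxation oscillation, and the optical phases are left untouched. Heterogeneity that preserves the synchronous state was considered in Refs. [4,6], and unequal pumping of an undelayed laser pair in Ref. [14]. All results are analytical, with proofs in the Supplemental Material (SM).

*Model of a delay-coupled laser array*—In the frame rotating with the target state, the Lang–Kobayashi equations for $M\ge2$ lasers are

$$
\begin{aligned}
\dot E_j&=\tfrac{1+i\alpha}{2}(G_j-\gamma)E_j-i\Omega E_j+Ke^{i\psi}\sum_kW_{jk}E_k(t-\tau_{jk}),\\
\dot N_j&=J_j-\gamma_nN_j-G_j|E_j|^2,\qquad G_j=g_j\frac{N_j-N_0}{1+s|E_j|^2}.
\end{aligned}\tag{1}
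$$

Here $E_j$ is the field, $N_j$ the carrier number, $g_j$ the gain coefficient, and $J_j$ the pump. The other constants are the loss rates $\gamma$ and $\gamma_n$, the transparency number $N_0$, the saturation coefficient $s\ge0$, and the linewidth factor $\alpha$.

Every laser receives the same total coupling $K>0$. The matrix $W$ is nonnegative and irreducible with unit row sums, and it may be weighted and directed. Let $d=1/\max_{j,k}W_{jk}$ be the effective degree, and let $f$ be an upper bound on the self-weights $W_{jj}$. All links share the optical phase $\psi$. For unequal delays, this presumes that the paths are trimmed on the scale of a wavelength.

For identical lasers ($g_j=g$, $J_j=J$), the target state is $E_j=r>0$, with

$$G_j=G=\gamma-2K\cos\psi,\qquad \Omega=K(\sin\psi-\alpha\cos\psi).$$

Write $c=\cos\psi$, $q=\cos\psi+\alpha\sin\psi$, and $\theta=\arctan\alpha$, and assume $q>0$ throughout.

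The model of Ref. [6] is the case $\tau_{jk}=\tau$, $\psi=-\Omega\tau$, $KW=\kappa A$. Its minimum linewidth (ML) mode is the root $\psi\in[0,\theta)$ of $\psi=K\tau(\alpha\cos\psi-\sin\psi)$. This mode has $q>0$, and $\psi\to\theta$ as $\tau\to\infty$.

A state is *stable* if all characteristic exponents have negative real part, apart from a simple zero due to the global phase. It is *unstable* if some exponent has positive real part.

*Stability limit set by a single laser*—For an in-phase state $E_j=r_j>0$, define $K_j=K\sum_kW_{jk}r_k/r_j$ and

$$
a_j=\gamma_n+\frac{g_jr_j^2}{1+sr_j^2},\quad b_j=\frac{G_jsr_j^2}{1+sr_j^2},\quad w_j=\frac{G_jr_j^2(g_j+\gamma_ns)}{1+sr_j^2}.\tag{2}
$$

If the light entering laser $j$ were held fixed, its exponents would be the roots of the classical injection-locking cubic [15],

$$
Q_j(\lambda)=(\lambda+a_j)(\lambda^2+2cK_j\lambda+K_j^2)+(b_j\lambda+w_j)(\lambda+qK_j).\tag{3}
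$$

Call $Q_j$ *Hurwitz* if all its roots have negative real part. A root with positive real part makes the array unstable at long delays (SM, Sec. SI). Homogeneous arrays fail well before this limit. The next two theorems show that disordered arrays reach it.

*Doubling of the critical coupling by parameter disorder*—Let $\xi_j\in[-1,1]$ and $0<\sigma\le1/2$. Consider two kinds of disorder.

- **Gain disorder:** $g_j=g(1+\sigma\xi_j)$, with pumps $J_j=\gamma_n[N_0+G(1+sr^2)/g_j]+Gr^2$ that equalize the powers. The fields $E_j=r$ are unchanged.
- **Pump disorder, for $\psi=\theta$:** $J_j-J_{\rm th}=(J-J_{\rm th})(1+\sigma\xi_j)$, where $J_{\rm th}=\gamma_n(N_0+\gamma/g)$. Nothing else is adjusted, and an exactly in-phase state persists (SM, Sec. SII).

In semiconductor lasers $\gamma\gg\gamma_n$. The *weak-damping limit* is $\gamma\to\infty$ with $s\gamma$, the relative pump $p=g(J-J_{\rm th})/(\gamma\gamma_n)>0$, and $g,\gamma_n,N_0,\alpha,K,\psi$ held fixed. The relaxation frequency $\nu=\sqrt{p\gamma\gamma_n}$ then grows, while the damping $\Gamma=\gamma_n[1+p(1+s\gamma/g)]$ stays fixed.

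**Theorem 1.** *Suppose $\alpha\sin\psi>\cos\psi$, and set*

$$K_*=\frac{\Gamma}{\alpha\sin\psi-\cos\psi}.$$

*For either kind of disorder and all sufficiently large $\nu$, the following hold.*

*(a) If $K_*/2<K<K_*$, the homogeneous array is unstable for every sufficiently long uniform delay.*

*(b) If $K<K_*/(1+f)$, there are constants $\sigma_0,C>0$ with the following property. For $\sigma\le\sigma_0$ and independent uniform $\xi_j$, the in-phase state is stable simultaneously for all delays $\tau_{jk}\ge0$, with probability at least*

$$1-M\left(\frac{C}{\sigma\nu}\right)^{\max(1,\,d/C)}.\tag{4}$$

*(c) If $K>K_*$, the state is unstable at sufficiently long delays for every realization with $\min_j\xi_j\le0$. This includes every mean-preserving realization.*

*The constants and the required size of $\nu$ depend on the network only through $f$.*

Without self-coupling, disorder therefore raises the threshold for stability at all delays from at most $K_*/2$ to exactly $K_*$. On a fixed network, the success probability tends to one as $\sigma\nu\to\infty$, even if $\sigma\to0$. If $d\ge C\ln M$, a mismatch $\sigma=e^2C/\nu$ succeeds with probability at least $1-1/M$, whatever the size of the array. The theorem also covers $s=0$, where Ref. [6] found no benefit from detuning disorder.

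The mechanism is as follows. Each laser amplifies incoming modulation only near its own relaxation frequency, with peak gain $K/(K_*-K)$. In a homogeneous array all its neighbors share that resonance, so a perturbation can grow once $K>K_*/2$. Disorder separates the resonances, leaving only the self-weight $f$ to close the loop. The condition $fK/(K_*-K)<1$ is the one in part (b).

*Role of disorder in the delays*—The next result needs no asymptotic limit. The lasers are now identical, so $Q_j=Q$.

**Theorem 2.** *(a) Suppose $Q$ is Hurwitz. For each sufficiently large delay spread $\sigma$ there is a constant $C$, with both independent of the network, such that the following holds. Let $W$ be symmetric and $\tau_{jk}=\tau_{kj}=\tau+\sigma\xi_{jk}$, with $\xi_{jk}$ ($j\le k$) independent and uniform on $[-1,1]$. Then the state $E_j=r$ is stable simultaneously for all $\tau\ge\sigma$, with probability at least $1-CMe^{-d/C}$. For $W_{jk}=1/M$, this also holds with one random path per laser, $\xi_{jk}=(\xi_j+\xi_k)/2$.*

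*(b) Suppose $Q$ has a root with positive real part. There is a $d_0$ such that the state is unstable on every network with $d\ge d_0$, for every assignment of delays, short or long.*

*Guarantees for realistic parameters*—Take the constants of Ref. [6], with times in ns and rates in ns$^{-1}$:

$$g=1.5\times10^{-5},\quad s=10^{-7},\quad\gamma=500,\quad\gamma_n=0.5,$$
$$N_0=1.5\times10^8,\quad J=2.55J_{\rm th},\quad\alpha=5.$$

**Proposition 3.** *(a) For $2\le K\le4.6$, every homogeneous array is unstable at all sufficiently long uniform delays, both at $\psi=\theta$ and on the ML mode.*

*(b) $Q$ is Hurwitz for all $K\le4.6$ and $\psi\in[0,\theta]$. It has a root with positive real part at $K=4.7$, $\psi=\theta$.*

*(c) Let $K=2.2$ and $\psi\in[0,\theta]$. Give the two sides of any bipartite network the gains $g/2$ and $3g/2$, at equal powers. Then $E_j=r$ is stable for all delays. An array built from either laser type alone is unstable as in (a).*

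*(d) Let $W_{jk}=1/M$ with $M$ a multiple of ten, $K\le3.6$, and $\psi\in[0,\theta]$. Divide identical lasers evenly among the round-trip times $\tau_j=\tau\pm0.02,\ \tau\pm0.06,\dots,\tau\pm0.18$, and let $\tau_{jk}=(\tau_j+\tau_k)/2$. Then $E_j=r$ is stable for every $\tau\ge0.18$.*

By (a), (b), and Theorem 2, random path lengths raise the delay-independent threshold of high-degree networks from at most 2 to between 4.6 and 4.7. This is a gain of at least 130%.

Part (c) includes every even ring with two neighbors per laser and $\kappa=1.1$. These are the ring definition and coupling for which Ref. [6] reports a delay range extended from 0.19 to 0.36 ns. With alternating gains, the ML mode is stable for every $\tau\ge0$. This comparison uses the printed definition of the ring, which has no self-coupling. I have not reproduced the simulations of Ref. [6].

*Conclusion*—Disorder that dephases the relaxation oscillations can remove the delay-induced instability without introducing phase mismatches. What remains is the injection-locking instability of the individual lasers.

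The results concern local stability and do not estimate basins of attraction. The coupling gains refer to stability uniformly in the delay, whereas the 23% of Ref. [6] refers to one fixed delay and to detuning disorder. An experiment would have to compensate the thermal frequency shifts caused by unequal pumps, which Eq. (1) omits. Separate pump control and programmable coupling phases have already been demonstrated [10].

---

# SUPPLEMENTAL MATERIAL

## SI. Linearization and stability criteria

**Transfer matrices.** Put $E_j=r_j(1+u_j+i\phi_j)$, $\mathbf v_j=(u_j,\phi_j)^\top$, and $n_j=g_j\delta N_j/[2(1+sr_j^2)]$. Then $\delta G_j/2=n_j-b_ju_j$, and Eq. (1) linearizes to

$$
\begin{aligned}
\dot{\mathbf v}_j&=(n_j-b_ju_j)(1,\alpha)^\top+K_jR\Big[\sum_k\tilde W_{jk}\mathbf v_k(t-\tau_{jk})-\mathbf v_j\Big],\\
\dot n_j&=-a_jn_j-(w_j-a_jb_j)u_j.
\end{aligned}
$$

Here $R$ is the rotation by $\psi$, and $\tilde W_{jk}=W_{jk}r_k/\sum_lW_{jl}r_l$ has unit row sums. For solutions proportional to $e^{\lambda t}$,

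$$n_j-b_ju_j=-\chi_ju_j,\qquad\chi_j(\lambda)=\frac{b_j\lambda+w_j}{\lambda+a_j}.$$

Multiply the field equation by $R^{-1}$ and substitute $\mathbf v_j=V\mathbf y_j$, with

$$V=\begin{pmatrix}1&0\\(\alpha c-\sin\psi)/q&\sqrt{1+\alpha^2}/q\end{pmatrix}.$$

One finds $V^{-1}R^{-1}(1,\alpha)^\top=qe_1$ and

$$S:=V^{-1}R^{-1}V=\begin{pmatrix}2c-1/q&m\\-m&1/q\end{pmatrix},\qquad m=\frac{\sqrt{1+\alpha^2}\sin\psi}{q}.$$

Since $\det S=1$, we have $\Lambda:=qm^2=q-2c+1/q$. The equations become $\mathbf y=L(\lambda)\mathbf y$, where $L$ has blocks $L_{jk}=T_j\tilde W_{jk}e^{-\lambda\tau_{jk}}$ and

$$
\begin{aligned}
T_j&=K_j\big[K_j+\lambda S+q\chi_je_1e_1^\top\big]^{-1}=K_jU_j/Q_j,\\
U_j&=(\lambda+a_j)(K_j+\lambda S^{-1})+q(b_j\lambda+w_j)e_2e_2^\top.
\end{aligned}\tag{S1}
$$

The characteristic exponents are the zeros of the entire function $F=\prod_jQ_j\cdot\det(I-L)$.

Dropping the index $j$, the trace and determinant of $T$ give

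$$Q\det(I-zT)=Q-zP_1+z^2P_2,\tag{S2}$$

where $P_2=K^2(\lambda+a)$, $P_1=KY_1+2P_2$, and $Q=Y_0+KY_1+P_2$, with

$$Y_0=\lambda[\lambda^2+(a+b)\lambda+w],\qquad Y_1=2c\lambda(\lambda+a)+q(b\lambda+w).$$

Also $Q=\lambda^3+A_2\lambda^2+A_1\lambda+A_0$, with

$$A_2=a+b+2cK,\quad A_1=w+K^2+2acK+bqK,\quad A_0=aK^2+qKw>0.$$

Thus $Q$ is Hurwitz exactly when $A_2>0$ and $H:=A_2A_1-A_0>0$.

**Three lemmas.** Let $\rho$ denote the spectral radius. Lemma 1 is a small-gain criterion of the type used in consensus problems [16]. Lemma 2 is the standard long-delay dichotomy [17].

**Lemma 1.** *If every $Q_j$ is Hurwitz and $\rho(L(i\omega))<1$ for all $\omega>0$, the state is stable.*

*Proof.* Negative $\omega$ follow by conjugation. We have $T_j(0)={\rm diag}\big(K_j/[K_j+q\chi_j(0)],\,1\big)$. So $L(0)$ is the direct sum of $\tilde W$ and a nonnegative matrix with row sums below one. Hence $\rho(L(0))=1$, and the eigenvalue 1 is simple.

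The matrix $L$ is analytic on ${\rm Re}\,\lambda\ge0$ and vanishes at infinity. The spectral radius of an analytic matrix function is subharmonic [18], so the strong maximum principle gives $\rho(L)<1$ for ${\rm Re}\,\lambda>0$. Thus $\lambda=0$ is the only zero of $F$ in the closed half plane.

Let $\pi$ be the stationary distribution of $\tilde W$. Since $(T_j')_{22}(0)=-1/(qK_j)$, the eigenvalue 1 has derivative

$$-\sum_{j,k}\pi_j\tilde W_{jk}\big[1/(qK_j)+\tau_{jk}\big]\ne0.$$

The zero is therefore simple. ∎

**Lemma 2.** *(i) If some $Q_j$ has a root with positive real part, the state is unstable once all delays are long enough. (ii) For identical lasers, if $\rho(T(i\omega_0))>1$ at some real $\omega_0$, the state is unstable for every sufficiently long uniform delay. Part (ii) also holds if $\psi$ only converges to the given value as $\tau\to\infty$.*

*Proof.* (i) As the delays grow, $F\to\prod_jQ_j$ locally uniformly in ${\rm Re}\,\lambda>0$. Hurwitz's theorem on zeros of limits applies.

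(ii) Since $W$ has the eigenvalue 1, $F$ contains the factor $Q\det(I-e^{-\lambda\tau}T)$. Let $\omega_\tau$ be the multiple of $2\pi/\tau$ nearest to $\omega_0$, and put $\lambda=i\omega_\tau+z/\tau$. The determinant converges locally uniformly to $\det(I-e^{-z}T(i\omega_0))$, which has a zero with ${\rm Re}\,z>0$. Apply the same theorem. ∎

**Lemma 3.** *If $\omega\ne0$ and*

$${\rm Re}\,\chi_j(i\omega)=\frac{a_jw_j+b_j\omega^2}{a_j^2+\omega^2}>2K_j\Lambda,$$

*then $\|T_j(i\omega)\|_2<1$.*

*Proof.* Drop $j$, and let $X=i\omega S+q\chi e_1e_1^\top$. For $y\in\mathbb C^2$ put $\beta=\omega(y_2/q-my_1)$. Then $\|Xy\|\ge|\beta|$, and

$${\rm Re}(y^*Xy)=q\,{\rm Re}\chi\,|y_1|^2-2qm\,{\rm Im}(\bar y_1\beta).$$

Completing the square gives

$$\|(K+X)y\|^2-K^2\|y\|^2\ge\big(|\beta|-2Kq|my_1|\big)^2+2Kq({\rm Re}\chi-2K\Lambda)|y_1|^2.$$

The right side vanishes only if $y_1=\beta=0$, that is, $y=0$. Since $T=K(K+X)^{-1}$, the claim follows. ∎

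## SII. Gain and pump disorder: proof of Theorem 1

**In-phase state under pump disorder.** At $\psi=\theta$ we have $\Omega=0$ and $e^{i\psi}=c(1+i\alpha)$. The stationary equations reduce to the real system

$$h_j(r_j)=2cK\sum_kW_{jk}r_k,\qquad h_j(r)=r\Big[\gamma-\frac{g(J_j-\gamma_nN_0)}{\gamma_n+(g+\gamma_ns)r^2}\Big].$$

Where $h_j$ is positive, it increases from zero to infinity with $r$. It also decreases with $J_j$. Let $r_\pm$ be the amplitudes of the homogeneous arrays with $\xi_j\equiv\pm1$. The continuous map $r_j\mapsto h_j^{-1}(2cK\sum_kW_{jk}r_k)$ then sends $[r_-,r_+]^M$ into itself. Brouwer's theorem gives a fixed point, and what follows holds for any such point.

**Estimates in the weak-damping limit.** All estimates are uniform in the network and in $\xi$. Under pump disorder, $r_\pm^2\to\gamma_np(1\pm\sigma)/g$. Hence $K_j$ is bounded above and away from zero, $G_j=\gamma+O(1)$, and $r_j^2\to\gamma_np(1+\sigma\xi_j)/g$. For both kinds of disorder, Eq. (2) gives

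$$\nu_j^2:=w_j=\nu^2(1+\sigma\xi_j)+O(1).\tag{S3}$$

The ratios $K_j/K$, $(a_j+b_j)/\Gamma$, and $\tilde W_{jk}/W_{jk}$ all equal $1+O(\sigma)+o(1)$.

Set $D_j=a_j+b_j-K_j(q-2c)$, and note that $q-2c=\alpha\sin\psi-\cos\psi$. Then

$$Q_j=(\lambda+qK_j)(\lambda^2+D_j\lambda+\nu_j^2)+O(1+|\lambda|).\tag{S4}$$

Uniformly for bounded $z$, it follows that

$$\frac{Q_j(i\nu_j+z)}{\nu_j^2}=-(D_j+2z)+O(1/\nu),\qquad\frac{U_j(i\nu_j+z)}{\nu_j^2}=-\Pi+O(1/\nu),\tag{S5}$$

where $\Pi=S^{-1}-qe_2e_2^\top$. This matrix has determinant zero and trace $2c-q\neq0$. It is therefore diagonalizable, and we fix a norm on $\mathbb C^2$ in which $\|\Pi\|=q-2c$.

**Part (a).** By Eq. (S5), $\rho(T(i\sqrt w))\to K/(K_*-K)>1$. Apply Lemma 2(ii).

**Part (b): deterministic condition.** Put $t=K/(K_*-K)$, so that $tf<1$. Choose $\delta\in(0,1)$ with $(t+\delta)(f+4\delta)<1$. For small $\sigma_0$ and large $\nu$, the $D_j$ are bounded below by a positive constant, and

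$$K_j(q-2c)/D_j\le t+\delta/2,\qquad\tilde W_{jk}\le(1+\delta)W_{jk}.$$

Every $Q_j$ is Hurwitz, because $A_2=D_j+qK_j>0$ and $H=D_j\nu_j^2+O(1)$.

For $\omega\ge0$, the quadratic factor in Eq. (S4) satisfies

$$|\nu_j^2-\omega^2+iD_j\omega|\ge{\rm const}\cdot(\nu_j+\omega)(1+|\omega-\nu_j|).$$

To see this, use the real part if $|\omega-\nu_j|\ge1$ and the imaginary part otherwise. The remainder in Eq. (S4) is thus negligible for large $\nu$. Since $\|U_j\|=O((\nu_j+\omega)^2)$ and $\nu_j+\omega\le|\omega-\nu_j|+2\omega$, we obtain

$$t_j:=\|T_j(i\omega)\|\le C_1\Big[\frac1{1+\omega}+\frac1{1+|\omega-\nu_j|}\Big].\tag{S6}$$

Fix $\Delta>2C_1/\delta$. We claim that the state is stable for all delays if

$$\sum_{k\ne j:\ |\nu_k-\nu_j|\le2\Delta}W_{jk}\le\delta\quad\text{for every }j.\tag{S7}$$

For $0<\omega\le\Delta$ and large $\nu$, Lemma 3 applies to every laser. Hence $\rho(L)\le\max_j\|T_j\|_2<1$.

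For $\omega>\Delta$, let $\mathcal R=\{j:|\omega-\nu_j|\le\Delta\}$. Assign the weight $\ell_j=1$ on $\mathcal R$ and $\ell_j=\delta$ elsewhere.

- For $j\notin\mathcal R$, Eq. (S6) gives $t_j\sum_k\tilde W_{jk}\ell_k<\delta=\ell_j$.
- For $j\in\mathcal R$, Eq. (S5) gives $t_j\le t+\delta$. By Eq. (S7), $\sum_k\tilde W_{jk}\ell_k\le(1+\delta)(f+\delta)+\delta\le f+4\delta$. The product is below $1=\ell_j$.

Thus $L(i\omega)$ is a contraction in the norm $\max_j\|\mathbf y_j\|/\ell_j$, whatever the delays. Lemma 1 proves the claim.

**Part (b): probability.** By Eq. (S3), $|\nu_k-\nu_j|\le2\Delta$ implies $|\xi_k-\xi_j|\le\epsilon:=C_2/(\sigma\nu)$. Given $\xi_j$, the latter events are independent for $k\ne j$, and each has probability at most $\epsilon$.

Let $I_k$ be their indicators. The sum $\sum_{k\ne j}dW_{jk}I_k$ has terms in $[0,1]$ and mean at most $d\epsilon$. It exceeds $d\delta$ with probability at most $\epsilon/\delta$ by Markov's inequality, and at most $(e\epsilon/\delta)^{d\delta}$ by Chernoff's. A union bound over $j$ gives Eq. (4).

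**Part (c).** Choose the laser with the smallest gain or, under pump disorder, the smallest amplitude. It has $K_j\ge K$ and $a_j+b_j\le\Gamma+o(1)$. So $D_j$ is negative and bounded away from zero. By Eq. (S5) and Rouché's theorem, $Q_j$ has a root at $i\nu_j-D_j/2+o(1)$. Apply Lemma 2(i). ∎

## SIII. Delay disorder: proof of Theorem 2

**Part (a): single-laser bound.** Let $\mu(\omega)=\rho(T(i\omega))$. Near $\lambda=0$, the dominant eigenvalue of $T$ is analytic, equals 1 at 0, and is real for real $\lambda$. Its squared modulus at $i\omega$ is therefore $1+O(\omega^2)$. Also, $\mu$ is bounded and tends to zero at infinity. Hence, for some $B\ge1$,

$$\mu^2\le\min(1+B\omega^2,\,B),\qquad\mu<1\ \text{ for }\omega\ge B.$$

Take $\sigma^2\ge6B$ and put $x=\sigma\omega$. Then $\rho(L(i\omega))=\mu\,\rho(Z(x))$, where $Z_{jk}=W_{jk}e^{-ix\xi_{jk}}$. This expression does not involve $\tau$. Since $\rho(Z)\le1$, only $0<x\le\sigma B$ needs attention.

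**Part (a): concentration.** Norms here are Euclidean. Consider the event that

$$\min_j\sum_kW_{jk}\xi_{jk}^2\ge\tfrac3{11},\qquad\|(W_{jk}\xi_{jk})\|\le\tfrac1{12},$$
$$\sup_{1\le x\le\sigma B}\Big\|Z(x)-\frac{\sin x}{x}W\Big\|\le\frac1{20\sqrt B}.$$

The row sums have mean $1/3$, and $\sum_kW_{jk}^2\le1/d$. So Hoeffding's inequality controls the first condition.

For the others, use the matrix Hoeffding inequality [19]: independent, centered, Hermitian $M\times M$ matrices with $X_l^2\preceq B_l^2$ for fixed Hermitian $B_l$ satisfy

$$\Pr\Big(\Big\|\sum_lX_l\Big\|\ge u\Big)\le2Me^{-u^2/(8v)},\qquad v=\Big\|\sum_lB_l^2\Big\|.$$

With one summand per link, and real and imaginary parts treated separately, $v\le4/d$. Both $Z$ and its mean are 1-Lipschitz in $x$, so a finite grid independent of the network suffices. The event therefore fails with probability at most $CMe^{-d/C}$.

**Part (a): loop gain.** On this event, let $0<x\le1$ and write $Z=Z_c-iZ_s$, with $Z_c$ and $Z_s$ real symmetric. For $|u|\le1$ we have $0<\cos u\le1-\frac{11}{24}u^2$. The row sums then give $\|Z_c\|\le1-x^2/8$. Also $\|Z_s\|\le x/12+x^3/6\le x/4$.

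An eigenvalue of $Z$ with unit eigenvector $y$ equals $y^*Z_cy-iy^*Z_sy$, and both forms are real. Hence

$$\rho(Z)^2\le(1-x^2/8)^2+x^2/16\le1-x^2/6,$$

so $\mu^2\rho(Z)^2\le(1+x^2/6)(1-x^2/6)<1$.

For $1\le x\le\sigma B$,

$$\mu\rho(Z)\le\sqrt{1+x^2/6}\,\frac{|\sin x|}x+\frac1{20}\le\sqrt{\sin^21+\tfrac16}+\frac1{20}<1.$$

Lemma 1 now gives stability for every $\tau\ge\sigma$.

With one path per laser, $Z$ has rank one and trace $M^{-1}\sum_je^{-ix\xi_j}$. The same estimates apply to this scalar.

**Part (b).** Let $z_1,\dots,z_M$ be the eigenvalues of $(W_{jk}e^{-\lambda\tau_{jk}})$. For ${\rm Re}\,\lambda>0$ we have $|z_l|\le1$, and Schur's inequality gives $\sum_l|z_l|^2\le M/d$. By Eq. (S2),

$$F=\prod_l(Q-z_lP_1+z_l^2P_2).$$

Suppose $F$ has no zero in the open right half plane. Then $u=M^{-1}\ln|F|$ is harmonic there, and $u\le\ln(|Q|+|P_1|+|P_2|)$.

Fix a large real $\lambda_1$ at which $|Q|\ge|P_1|+|P_2|+1$, so that $u(\lambda_1)\ge0$. Let $\lambda_0$ be the unstable root of $Q$. Take a disc containing both points, with closure in the open half plane, and let $u_+$ be the maximum of $\ln(|Q|+|P_1|+|P_2|)$ on that closure. Harnack's inequality for $u_+-u$ gives $u(\lambda_0)\ge-C_3$, independently of the network and the delays.

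The inequality of arithmetic and geometric means, however, gives

$$e^{u(\lambda_0)}\le\big(|P_1(\lambda_0)|+|P_2(\lambda_0)|\big)/\sqrt d.$$

This is a contradiction for large $d$. ∎

## SIV. Explicit bounds: proof of Proposition 3

**Constants.** For the stated parameters, the stationary carrier equation gives

$$y:=\frac{sr^2}{1+sr^2}=\frac{2381.25-0.5G}{2381.25+150G}.$$

A laser with gain $\hat g\,g$ then has

$$b=Gy,\qquad a=0.5+150\hat gy,\qquad w=(150\hat g+0.5)b.$$

For $\psi\in[0,\theta]$ we have $c\ge0.196$, $1\le q\le\sqrt{26}<5.1$, and $cq\ge1$. Hence $\Lambda\le q-1/q<4.903$.

Two lower bounds on $|Q(i\omega)|$ will be used:

$$|Q|\ge\omega|A_1-\omega^2|,\qquad|Q|\ge\frac{A_2A_1-A_0}{\sqrt{1+A_2^2/\omega^2}}.\tag{S8}$$

The second follows from $H=(A_2/\omega)\,{\rm Im}\,Q-{\rm Re}\,Q$. Its right side increases with $A_2$ at fixed $A_0,A_1>0$.

**Part (a).** If both eigenvalues of $T$ lie in the closed unit disc, then $|{\rm tr}\,T|\le1+|\det T|$. So $|P_1|>|Q|+|P_2|$ implies $\rho(T)>1$. A sufficient condition is

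$$K|Y_1|-|Y_0+KY_1|-4K^2|\lambda+a|>0.\tag{S9}$$

At $\psi=\theta$, $\lambda=45i$, and $2\le K\le4.6$,

$$|Y_0-(-37295+2160i)|\le20,\quad|Y_1-(9776+3242i)|\le2,\quad|\lambda+a|\le45.24.$$

With these central values and $45.24$ inserted, the left side of Eq. (S9) is concave in $K$. It exceeds 130 at $K=2$ and $24\,000$ at $K=4.6$. The error is at most $20+4K<40$. Lemma 2(ii) applies.

**Part (b).** For $\hat g=1$ and $K\le4.7$,

$$a\in[4.63,4.73],\qquad b\in[13.77,13.80],\qquad w\in[2072,2077].$$

In this range $H$ increases with $a,b,c$, decreases with $q$, and is linear in $w$. Inserting the extreme values gives

$$H\ge38100-8430K+42K^2>0\qquad(K\le4.6).\tag{S10}$$

At $K=4.7$ and $\psi=\theta$, direct evaluation gives $A_2A_1<49\,400<49\,700<A_0$. So $H<0$, and $Q$ has a root with positive real part.

**Part (c).** Label the two laser types by $-$ and $+$. At $K=2.2$ we have $b\in[13.77,13.782]$ and the following ranges.

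| Type | $a$ | $w$ | $A_1$ | Lower bound $A$ on $A_2$ | Lower bound on $AA_1-A_0$ |
|---|---|---|---|---|---|
| $-$ | 2.565–2.586 | 1039.7–1040.6 | 1077–1212 | 17.19 | 8950 |
| $+$ | 6.696–6.757 | 3105.3–3107.8 | 3146–3298 | 21.32 | 34800 |

Both cubics are therefore Hurwitz. On a bipartite network, $\rho(L)^2\le\|T_-\|_2\|T_+\|_2$ for all delays. Lemma 3, with $2K\Lambda<21.58$, gives $\|T_-\|_2<1$ for $0<\omega\le17$ and $\|T_+\|_2<1$ for $0<\omega\le50$.

For the remaining frequencies, put $x=\omega^2$ and $\eta=c-1/q$. The Frobenius norm of $U$ in Eq. (S1) is

$$
\begin{aligned}
\|U\|_F^2={}&2x^2+\big[2a^2+K^2+(K+qb)^2-2(w-ab)\big]x\\
&+a^2K^2+(qw+aK)^2+4\eta x\big[\eta(x+a^2)-q(w-ab)\big].
\end{aligned}
$$

We have $0\le\eta\le1-1/q\le q/4$. The last term is thus nonpositive for $\omega\le60$, and it is always at most $4x^2$. Consequently,

$$\|U_-\|_F^2\le2x^2+3270x+2.83\times10^7,\qquad\|U_+\|_F^2\le2x^2+2.52\times10^8,$$

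with $6x^2$ replacing $2x^2$ for $\omega\ge60$. Together with Eq. (S8), this gives the following bounds.

| $\omega$ | $K\lVert U_-\rVert_F\le$ | $\lvert Q_-\rvert\ge$ | $K\lVert U_+\rVert_F\le$ | $\lvert Q_+\rvert\ge$ | $\lVert T_-\rVert_2\lVert T_+\rVert_2\le$ |
|---|---|---|---|---|---|
| 17–26 | 12340 | 10400 | 35000 | 48500 | 0.86 |
| 26–32 | 12790 | 7460† | 35100 | 64200 | 0.94 |
| 32–40 | 13680 | 7880† | 35300 | 61800 | 0.992 |
| 40–50 | 15400 | 15500 | Lemma 3 | Lemma 3 | 0.994 |
| 50–60 | 17900 | 64400 | 36700 | 32000† | 0.32 |
| 60 | 23900 | 143000 | 40000 | 18100 | 0.37 |

A dagger marks the second bound in Eq. (S8). Each entry is checked at the endpoints of its interval, by monotonicity or by concavity of $\omega(A_1-\omega^2)$. Beyond $\omega=60$, both ratios used in the last row decrease. Lemma 1 gives stability.

For arrays of a single type, take $\psi=\theta$.

- Type $-$ has $|P_1|>12\,000$ and $|Q|+|P_2|<8200$ at $\omega=33$.
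- Type $+$ has $|P_1|>33\,500$ and $|Q|+|P_2|<33\,000$ at $\omega=55$.

Both are unstable at long delays by Lemma 2(ii).

**Part (d).** The cubic is Hurwitz by part (b). The delayed coupling matrix has rank one, so

$$\rho(L(i\omega))=h\,\rho(T(i\omega)),\qquad h=\Big|\frac{\sin0.2\omega}{10\sin0.02\omega}\Big|\le1.$$

By Eq. (S2), this is below one whenever $|Q|>h(|P_1|+|P_2|)$. For $K\le3.6$, the ranges in part (b) give

$$|P_1|+|P_2|\le K|Y_1|+3|P_2|\le44\,300\max(1,\omega^2/3600).$$

- For $0<\omega\le18$, Lemma 3 applies, since ${\rm Re}\,\chi>40>2K\Lambda$.
- For $18\le\omega\le40$, we have $h\le0.29$ and $|Q|\ge\omega(2072-\omega^2)\ge18\,880$.
- For $40\le\omega\le60$, we have $h\le0.14$. Equation (S10) gives $H\ge8290$, and $A_2\le25.8$. By Eq. (S8), $|Q|\ge6900$.
- For $\omega\ge60$, we have $A_1\le2400$, so $|Q|\ge20\omega^2$.

In each case $\rho(L(i\omega))<1$, independently of $\tau$. Lemma 1 completes the proof. ∎
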